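# Exact thresholds for many-body Bell correlations from averaged two-body data: Optimal witnesses for arbitrary spin-$j$ ensembles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Müller-Rigat, Aloy, Lewenstein and Frérot introduced a convex program that infers Bell's inequalities from two-body correlations averaged over all pairs of parties. The program and the resulting witnesses give sufficient conditions for non-locality. We determine how far such conditions can be pushed, by constructing matching local-variable models. First, the program is complete for large systems without macroscopic fluctuations. Second, we solve the optimization over measurements for one squeezed observable in any local dimension. Bell correlations are present whenever the collective variance per particle is below the *quantum variance* of the one-particle state, that is, its variance minus its Kubo–Mori covariance. This threshold is optimal among all two-body tests, even with arbitrary POVMs. Third, $N$ spins $j$ are Bell-correlated whenever $\sum_\alpha{\rm Var}(J_\alpha)<Nj(j+1)/(2j+1)^2$. This bound is optimal for two-body tests with spin measurements. For isotropic states it improves the known analytical thresholds by a factor that reaches 6 at large integer spin.

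## I. Introduction

Bell's inequalities built from one- and two-body correlations, symmetrized over the parties, make non-locality accessible in large ensembles [2]. They lead to witnesses based on collective measurements, which have been violated with spin-squeezed atoms [3,4]. When such a witness is not violated, however, one learns little. A better inequality or a better choice of measurements might still succeed.

Much work has gone into finding better inequalities. Fadel and Tura [5] bounded the local set by semidefinite programs. Müller-Rigat *et al.* [1] proposed a data-driven search over inequalities whose two-body coefficients form a positive semidefinite (PSD) matrix, and left open what this restriction costs. They also found witnesses for spin-$j$ squeezed states and singlets, the latter improving on ref. [6]. For squeezed qubits, Wagner *et al.* [7] obtained a witness with arbitrarily many settings, Fröwis *et al.* [8] related it to the quantum Fisher information, and Chen, Hu and Tura [9] optimized the quantum-to-classical ratio within a related family. Beyond qubits, three-outcome inequalities have been derived [10] and tested [11], and Kobus *et al.* [12] applied multi-setting inequalities within two-level subspaces. To our knowledge, none of these noise thresholds has been shown optimal over all two-body tests.

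Here we prove matching upper and lower bounds. The main tool is a construction of $N$-party local-variable (LV) models whose pair correlations are prescribed exactly at order $1/N$. The violations occur at this order, which finite de Finetti theorems [13] do not resolve.

The rest of this section fixes the framework. Section II proves that the test of ref. [1] is complete. Section III gives the optimal witness for one squeezed observable, and Section IV does the same for singlets. Section V discusses measurement requirements, and Section VI concludes.

### A. Local-variable models for averaged pair data

Each of $N$ parties has $k$ settings with $d$ outcomes. A deterministic strategy is a list $\sigma\in\{1,\dots,d\}^k$. We encode it in the vector $\phi(\sigma)\in\mathbb R^{kd}$ with entries $\phi_{a,s}=\delta_{\sigma_a,s}$.

The data are the one-body probabilities averaged over parties, forming a vector $p$, and the two-body probabilities averaged over ordered pairs, forming a matrix $P$. We assume that they are no-signalling, and define

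$$T=(N-1)(P-pp^T).\tag{1}$$

The data are **local** if some distribution over $(\sigma_1,\dots,\sigma_N)$ reproduces them. Otherwise they violate a permutationally invariant two-body Bell's inequality.

A quantum state is **pair-local** if its data are local for every finite list of POVMs, and **pair-nonlocal** otherwise.

### B. The PSD test

With all outcome indicators used as input, the inequalities of ref. [1] read

$${\rm Tr}\,G(T-pp^T)+h\cdot p+\max_\sigma\left[\phi(\sigma)^TG\phi(\sigma)-h\cdot\phi(\sigma)\right]\ge0,\tag{2}$$

for any PSD matrix $G$ and any vector $h$. They express the fact that variances of sums over the parties are non-negative in an LV model. We say that the data *pass the test* if Eq. (2) holds for all $G\succeq0$ and all $h$.

## II. Completeness of the data-driven test

**Summary of the main results.** Lemma 1 turns a covariance condition into an exact $N$-party model. Result 1 then shows that data passing the test become local under a vanishing amount of noise. Lemma 2 extends the construction to continuous hidden variables, for use in later sections.

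### A. Models with prescribed pair correlations

**Lemma 1.** *Let $\nu$ be a probability distribution on $q\ge2$ points, with smallest weight $\nu_{\min}$. Let $W$ be a symmetric kernel with $\sum_mW_{lm}\nu_m=0$. Suppose that its eigenvalues as an operator on $L^2(\nu)$ lie in $[-(1-\epsilon),C]$, where $0<\epsilon\le1$ and $C\ge0$. If*

$$N\nu_{\min}\ge4q(1+C)/\epsilon,\tag{3}$$

*then there are $N$ exchangeable variables with pair distribution $\nu_l\nu_m[1+W_{lm}/(N-1)]$.*

**Proof.** We construct random integers $n_l\ge0$ with $\sum_ln_l=N$, mean $N\nu_l$ and covariance

$$\Gamma_{lm}=N(\nu_l\delta_{lm}-\nu_l\nu_m+\nu_lW_{lm}\nu_m).$$

Give the value $l$ to $n_l$ of the parties, in a uniformly random arrangement. The pair distribution is then $\mathbb E[n_ln_m-\delta_{lm}n_l]/[N(N-1)]$, which is the required one.

By hypothesis, every vector $f$ satisfies

$$N\epsilon\,{\rm Var}_\nu f\le f^T\Gamma f\le N(1+C)\,{\rm Var}_\nu f.\tag{4}$$

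Label the points so that $\nu_q\ge1/q$, and let $\Gamma'$ be the block of $\Gamma$ on the first $q-1$ points. If $f_q=0$, the Cauchy–Schwarz inequality gives ${\rm Var}_\nu f\ge\nu_q\mathbb E_\nu f^2\ge\nu_{\min}|f|^2/q$. Equations (3) and (4) therefore imply $\Gamma'\succeq\frac14\mathbb 1$.

Let $\xi$ be uniform over the vectors $\pm\sqrt{q-1}\,(\Gamma'-\frac14\mathbb 1)^{1/2}e_l$ with $l<q$. It has mean zero and covariance $\Gamma'-\frac14\mathbb 1$, and it obeys $|f\cdot\xi|^2\le q\,f^T\Gamma'f$. Taking $f=e_l$ and $f=(1,\dots,1)$, and using Eqs. (3) and (4), we get

$$|\xi_l|\le N\nu_l/2,\qquad\Big|\sum_{l<q}\xi_l\Big|\le N\nu_q/2.$$

We now use dithered rounding [14]. For each $l<q$ independently, add to $N\nu_l+\xi_l$ a uniform variable on $[-\frac12,\frac12]$. Then round at random to one of the two neighbouring integers, preserving the mean, and call the result $n_l$.

Before rounding, the fractional part $u$ is uniform. The two steps therefore add the variance $\frac1{12}+\int_0^1u(1-u)\,du=\frac14$, whatever the value of $\xi$. Hence $(n_l)_{l<q}$ has the required mean and covariance $\Gamma'$.

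Set $n_q=N-\sum_{l<q}n_l$. Since the rows of $\Gamma$ sum to zero, the full covariance is $\Gamma$. The two steps move each coordinate by at most $3/2$, so every count is at least $N\nu_{\min}/2-3q/2\ge0$. ∎

### B. Data that pass the test are almost local

By *noise $\epsilon$* we mean that each party independently replaces its outcome by a uniformly random one with probability $\epsilon$. This maps $p$ to $p_\epsilon=(1-\epsilon)p+\epsilon/d$, and $T$ to $T_\epsilon=(1-\epsilon)^2T$.

**Result 1.** *Suppose that the data pass the test, that $0<\epsilon\le1$, and that*

$$N\ge4d^{2k}\,(\epsilon+d\|T\|)/\epsilon^3,\tag{5}$$

*where $\|T\|$ is the operator norm. Then the data with noise $\epsilon$ are local.*

**Proof.** Consider the points $(T-pp^T+\mathbb E_\mu\phi\phi^T,\ p-\mathbb E_\mu\phi)$, where $\mu$ ranges over distributions of strategies. They form a compact convex set. If this set missed the closed cone $\{(Y,0):Y\succeq0\}$, a separating hyperplane would give $G\succeq0$ and $h$ violating Eq. (2). So there is a distribution $\mu$ with

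$$\mathbb E_\mu\phi=p,\qquad T+\Sigma_\mu\succeq0,$$

where $\Sigma_\mu$ is the covariance matrix of $\phi$.

Let $\nu=(1-\epsilon)\mu+\epsilon\,\mu_{\rm unif}$. It has mean $p_\epsilon$, and $\nu_{\min}\ge\epsilon/d^k$. We work on the space of vectors whose entries sum to zero for each setting, which contains the ranges of $T$ and $\Sigma_\nu$. On this space, concavity of the covariance gives $\Sigma_\nu\succeq(1-\epsilon)\Sigma_\mu+(\epsilon/d)\mathbb 1$. Therefore

$$-(1-\epsilon)\Sigma_\nu\preceq T_\epsilon\preceq(d\|T\|/\epsilon)\,\Sigma_\nu.$$

Put $\psi=\phi-p_\epsilon$ and $W_{\sigma\sigma'}=\psi(\sigma)^T\Sigma_\nu^{-1}T_\epsilon\Sigma_\nu^{-1}\psi(\sigma')$. The non-zero eigenvalues of $W$ are those of $\Sigma_\nu^{-1/2}T_\epsilon\Sigma_\nu^{-1/2}$. Lemma 1 thus applies with $q=d^k$ and $C=d\|T\|/\epsilon$. The resulting model has pair data $p_\epsilon p_\epsilon^T+T_\epsilon/(N-1)$, as required. ∎

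**Consequence.** At fixed $k$ and $d$, the noise at which the test stops detecting a violation is the true critical noise, up to $O([(1+\|T\|)/N]^{1/3})$. This error vanishes whenever $P-pp^T\to0$. In that regime, inequalities with non-PSD coefficients offer no asymptotic advantage, which answers the question left open in ref. [1].

### C. Continuous hidden variables

**Lemma 2.** *Let $\lambda$ have distribution $\mu$. Let $z(\lambda)\in[-Z,Z]^r$, with $Z\ge1$, satisfy $\mathbb Ez=0$ and $\mathbb Ezz^T\preceq\mathbb 1$. If $0<\epsilon<1$ and $N\ge352\,Z^2\epsilon^{-2}(49Z^2/\epsilon)^r$, there are exchangeable variables $\lambda_1,\dots,\lambda_N$ with pair distribution*

$$\mu(d\lambda)\,\mu(d\lambda')\left[1-\frac{1-\epsilon}{N-1}\,z(\lambda)\cdot z(\lambda')\right].\tag{6}$$

The proof is in Appendix A. The bound on $N$ does not involve the number of settings or outcomes.

## III. Squeezed states in arbitrary dimension

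**Summary of the main results.** We now optimize over the measurements. The optimal witness is Eq. (10), and Result 2 states in what sense it cannot be improved. Equations (16)–(18) give explicit forms for spin-$j$ ensembles.

### A. Quantum data and the optimal witness

Let each particle have dimension $d$. Let $\rho$ and $\rho^{(2)}$ be the averaged one- and two-particle states, and put

$$\Delta=(N-1)(\rho^{(2)}-\rho\otimes\rho),\qquad T(A,B)={\rm Tr}[\Delta\,A\otimes B].$$

For a one-particle observable $A$, write $A^{\rm tot}=\sum_iA^{(i)}$ and let $V(A)$ be its variance in $\rho$. Then

$${\rm Var}(A^{\rm tot})/N=V(A)+T(A,A).\tag{7}$$

Constants drop out of this relation, so we take all observables centred: ${\rm Tr}\rho A=0$.

Let $\rho_m$ be the eigenvalues of $\rho$. In its eigenbasis, define

$$(\mathcal JA)_{mn}=\frac{\rho_m-\rho_n}{\ln\rho_m-\ln\rho_n}\,A_{mn},\tag{8}$$

where the logarithmic mean in front is extended by continuity. The Kubo–Mori covariance and the quantum variance [15] are

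$$K(A,B)={\rm Tr}[A\,\mathcal JB],\qquad Q(A)=V(A)-K(A,A).\tag{9}$$

If $\rho>0$, then $K$ is a scalar product. Choose a $K$-orthonormal basis $A_\alpha$ of centred observables such that $T(A_\alpha,A_\beta)=-\kappa_\alpha\delta_{\alpha\beta}$, with $\kappa_1\ge\kappa_2\ge\dots$

**Result 2.**

*(a) For any $N\ge2$ and any state, if some observable satisfies*

$$\boxed{{\rm Var}(A^{\rm tot})<N\,Q(A),}\tag{10}$$

*then the state is pair-nonlocal. Finitely many two-outcome projective measurements reveal this. For $\rho>0$, such an observable exists if and only if $\kappa_1>1$.*

*(b) Suppose that $\rho$ has smallest eigenvalue $\rho_{\min}>0$. Suppose also that $\sum_\alpha\max(\kappa_\alpha,0)\le1-2\epsilon$ and all $\kappa_\alpha\ge-C$, with $\epsilon>0$ and $C\ge0$. Then the state is pair-local as soon as*

$$N\ge\frac{2\times10^4}{\rho_{\min}^4\epsilon^3}+\frac{d^2C}{\rho_{\min}^2\epsilon}.$$

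*(c) Fix $\rho>0$, a centred $A\neq0$, and $v>Q(A)$. There is a sequence of states, pair-local for all large $N$, whose one-particle state tends to $\rho$ and for which ${\rm Var}(A^{\rm tot})/N\to v$.*

By (c), no two-body Bell test yields a larger threshold in terms of $\rho$ and one collective variance. By (a) and (b), when at most one $\kappa_\alpha$ is positive, a single eigenvalue decides the question at large $N$: the boundary is $\kappa_1=1$. We prove (a) and (b) below, and (c) in Appendix B.

### B. Violation below the threshold

**Measurements.** Assume first that $\rho>0$. Put $X=\mathcal JA$, which is traceless. For real $\gamma$, let $\Pi_\gamma$ be the projector onto the strictly positive eigenspace of $X-\gamma\rho$. Let $\theta_\gamma=1$ for $\gamma<0$, and $\theta_\gamma=0$ otherwise.

We use the operator layer cake theorem of Cheng and Liu [16]. For $\rho>0$ and Hermitian $X$, it states that

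$$\frac{d}{dt}\ln(\rho+tX)\Big|_{t=0}=\int_{\mathbb R}(\Pi_\gamma-\theta_\gamma\mathbb 1)\,d\gamma.$$

The derivative on the left divides $X_{mn}$ by the logarithmic mean of Eq. (8). Hence

$$A=\int_{\mathbb R}(\Pi_\gamma-\theta_\gamma\mathbb 1)\,d\gamma.\tag{11}$$

The integrand vanishes for $|\gamma|>\|X\|/\rho_{\min}$. It is continuous except at the finitely many roots of $\det(X-\gamma\rho)$.

We also need the identity

$$K(A,A)=2\int_{\mathbb R}\gamma\,({\rm Tr}\rho\Pi_\gamma-\theta_\gamma)\,d\gamma,\tag{12}$$

a form of the known link between the Kubo–Mori metric and hypothesis testing [17]. To check it, consider the convex function $H(\gamma)={\rm Tr}(X-\gamma\rho)_+$. Away from the roots, $H'=-{\rm Tr}\rho\Pi_\gamma$. The function $g=H+\gamma\theta_\gamma$ has compact support, and ${\rm Tr}X\Pi_\gamma=g-\gamma g'$. By Eq. (11) and an integration by parts,

$$K(A,A)={\rm Tr}XA=\int(g-\gamma g')\,d\gamma=-2\int\gamma g'\,d\gamma,$$

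which is Eq. (12).

**Bell's inequality.** We use the inequality of ref. [7] in the non-linear form of ref. [1]. The new ingredient is the choice of measurements.

Label the settings $a=-k/2,\dots,k/2-1$, with outcomes $x_a\in\{0,1\}$. Put $u_a=x_a-\theta_a$ and $y=\sum_au_a$. If $n_\pm$ of the $u_a$ equal $\pm1$, then

$$y^2\le n_+^2+n_-^2\le\sum_a(2a+1)u_a,$$

because the first $n$ odd numbers add up to $n^2$. Since ${\rm Var}(\sum_iy^{(i)})\ge0$, all LV models obey

$$\sum_{i\ne i'}\langle y^{(i)}y^{(i')}\rangle-\Big(\sum_i\langle y^{(i)}\rangle\Big)^2+\sum_{i,a}(2a+1)\langle u_a^{(i)}\rangle\ge0.\tag{13}$$

**Quantum violation.** For setting $a$, measure $\Pi_{\gamma_a}$ with $\gamma_a=\delta(a+\frac12)$, taking $k\delta>2\|X\|/\rho_{\min}$. Put $A_\delta=\delta\sum_a(\Pi_{\gamma_a}-\theta_a\mathbb 1)$. Multiplied by $\delta^2/N$, the left side of Eq. (13) is

$$T(A_\delta,A_\delta)-({\rm Tr}\rho A_\delta)^2+2\delta\sum_a\gamma_a({\rm Tr}\rho\Pi_{\gamma_a}-\theta_a).$$

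The sums are Riemann sums for Eqs. (11) and (12). As $\delta\to0$, the expression therefore tends to

$$T(A,A)+K(A,A)={\rm Var}(A^{\rm tot})/N-Q(A).$$

Under Eq. (10) it is negative for some $\delta>0$. The same formula shows that Eq. (10) holds for some $A$ exactly when $\kappa_1>1$.

If $\rho$ is singular, depolarize every particle slightly. Equation (10) survives by continuity, so the depolarized state gives non-local data. Depolarization before a measurement is equivalent to local classical processing of its outcome, which preserves locality. The original data are thus non-local too. This proves (a). ∎

### C. A local model above the threshold

**One squeezed direction.** Take $K(A,A)=1$ and $X=\mathcal JA$. Logarithmic means of eigenvalues are at most one, so ${\rm Tr}X^2\le K(A,A)$ and $\|X\|\le1$.

The function $-H'$ decreases from 1 to 0, so it is the tail $\Pr(z>\gamma)$ of a real random variable $z$. Using Eqs. (11) and (12), this variable satisfies

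$$|z|\le1/\rho_{\min},\qquad\mathbb Ez=0,\qquad\mathbb Ez^2=1,\qquad\mathbb E(z-\gamma)_+=H(\gamma).$$

Let $\{E_s\}$ be any POVM. Draw $s$ with probability ${\rm Tr}\rho E_s$, and put $\ell={\rm Tr}XE_s/{\rm Tr}\rho E_s$. Then $\mathbb E\ell=0$. Since any partial sum of the $E_s$ lies between $0$ and $\mathbb 1$,

$$\mathbb E(\ell-\gamma)_+=\sum_s[{\rm Tr}(X-\gamma\rho)E_s]_+\le\mathbb E(z-\gamma)_+\quad\text{for all }\gamma.$$

The Blackwell–Strassen theorem [18] states that two integrable variables with equal means that obey this inequality can be coupled so that $\mathbb E[z|\ell]=\ell$. Drawing $s$ given $\ell$, independently of $z$, yields a response function $R(s|z)$ with

$$\mathbb E\,R(s|z)={\rm Tr}\rho E_s,\qquad\mathbb E\,zR(s|z)={\rm Tr}XE_s.\tag{14}$$

The distribution of $z$ does not depend on the POVM.

Now distribute $z_1,\dots,z_N$ according to Lemma 2, with $r=1$ and $Z=1/\rho_{\min}$, and let each party answer with $R$. By Eqs. (6) and (14), this model reproduces, for all POVMs, the pair data given by $\rho$ and $\Delta=-(1-\epsilon)X\otimes X$.

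**Anti-squeezed directions.** Let $Y_1,\dots,Y_n$ be traceless Hermitian operators. The uniform mixture of the product states

$$\Big(\rho\pm\sqrt{n/(N-1)}\;Y_\alpha\Big)^{\otimes N}\tag{15}$$

has one-particle state $\rho$ and $\Delta=\sum_\alpha Y_\alpha\otimes Y_\alpha$. It is separable, hence local, provided that the factors are positive.

**General case.** The operators $X_\alpha=\mathcal JA_\alpha$ are dual to the $A_\alpha$, and the partial traces of $\Delta$ vanish. Hence $\Delta=-\sum_\alpha\kappa_\alpha X_\alpha\otimes X_\alpha$.

At fixed $\rho$, mixing models mixes their operators $\Delta$. For each positive $\kappa_\alpha$, use the first model with weight $\kappa_\alpha/(1-\epsilon)$. This leaves a weight $w\ge\epsilon$. Give it to Eq. (15), with $Y_\alpha=\sqrt{|\kappa_\alpha|/w}\,X_\alpha$ for the negative $\kappa_\alpha$. (If there are none, give it to $\rho^{\otimes N}$.) The first term in the bound on $N$ makes Lemma 2 applicable, and the second ensures positivity in Eq. (15). This proves (b). ∎

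### D. Witnesses for spin-$j$ ensembles

**A closed form.** Put $w_{mn}=(\rho_m+\rho_n)/2$ and $x_{mn}=(\rho_m-\rho_n)/(\rho_m+\rho_n)$, and let

$$f(x)=1-x/{\rm artanh}\,x.$$

With $F$ the quantum Fisher information of $\rho$ for the generator $A$, we have

$$V=\sum w_{mn}|A_{mn}|^2,\quad Q=\sum w_{mn}f(x_{mn})|A_{mn}|^2,\quad\frac F4=\sum w_{mn}x_{mn}^2|A_{mn}|^2.$$

The function $1-f(\sqrt u)=[\int_0^1dt/(1-ut^2)]^{-1}$ is a harmonic mean of affine functions of $u$, so it is concave. Thus $f(\sqrt u)$ is convex and increasing, and it lies between $u/3$ and $u$. This gives the known bounds $F/12\le Q\le F/4$ [15]. Jensen's inequality also gives $Q\ge Vf(\sqrt{F/4V})$.

For a second observable $B$, the Cauchy–Schwarz inequality yields $|{\rm Tr}\rho[A,B]|^2\le F\,V(B)$. Take $A=S_y$ and $B=S_z$, with one-particle variances $V_y$ and $V_z$, and let $\mathbf J=\mathbf S^{\rm tot}$. For any $j$, the state is then pair-nonlocal if

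$$\frac{{\rm Var}(J_y)}N<V_y\left(1-\frac{c}{{\rm artanh}\,c}\right),\qquad c=\frac{|\langle J_x\rangle|}{2N\sqrt{V_yV_z}}.\tag{16}$$

For a spin-temperature state $\rho\propto e^{\beta S_x}$ with $\beta>0$, the operators $S_y$ and $S_z$ connect only levels with $|x_{mn}|=\tanh(\beta/2)$. The Jensen and Cauchy–Schwarz steps are then equalities. The *optimal* witness is therefore, for every $j$,

$${\rm Var}(J_y)<\langle J_x\rangle\left[\tfrac12\coth(\beta/2)-1/\beta\right].\tag{17}$$

**Comparison with earlier witnesses.** For qubits polarized along $x$, Eq. (16) is the bound of Wagner *et al.* [7]. Result 2(c) shows that their bound is optimal.

At full polarization, the two-setting spin-$j$ witness of ref. [1] requires

$${\rm Var}(J_y)/N<\tfrac12j^2\left(1-\sqrt{1-1/(4j^2)}\right),$$

a threshold between $1/16$ and $1/8$. Equation (16) tends to $j/2$ in this limit, the full variance of a coherent state. The gain grows as $8j$.

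**Comparison with entanglement.** The quantity $F/4$ is the convex roof of the variance [19], so separable states obey ${\rm Var}(A^{\rm tot})\ge NF/4$. Since $Q\ge F/12$, the Bell threshold is never more than a factor 3 below this entanglement threshold.

In particular, let $\mathcal F_j$ be the Sørensen–Mølmer function [20], taken as the largest convex function such that $V(S_y)\ge j\mathcal F_j(\langle S_x\rangle/j)$ on pure states. Then $F/4\ge j\mathcal F_j(\langle J_x\rangle/Nj)$, and Bell correlations follow from

$${\rm Var}(J_y)<\tfrac13Nj\,\mathcal F_j\big(\langle J_x\rangle/Nj\big).\tag{18}$$

This extends the factor 3 found for qubits in ref. [8] to every spin.

## IV. Many-body singlets of arbitrary spin

**Summary of the main results.** Singlets have $\rho=\mathbb 1/d$, with $d=2j+1$, so that $Q=0$. Their non-locality comes from the simultaneous squeezing of three observables. We derive one family of inequalities for all $j$, together with a matching LV model.

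**Result 3.**

*(a) Any state of $N$ spins $j$ with*

$$\boxed{{\rm Var}(J_x)+{\rm Var}(J_y)+{\rm Var}(J_z)<N\,\frac{j(j+1)}{(2j+1)^2}}\tag{19}$$

*gives non-local pair data for finitely many spin measurements.*

*(b) Let $j(j+1)/(2j+1)^2<v\le j(j+1)$. For all large even $N$, there is an $SU(2)$-invariant state with $\sum_\alpha{\rm Var}(J_\alpha)=Nv$ whose pair data are local for all spin measurements. For $j=1/2$, this holds for all POVMs.*

### A. A Bell's inequality for all spins

**Classical bound.** Let $\Lambda=\{-j,\dots,j\}$, and let $d\mathbf a$ be the normalized measure on the unit sphere. We claim that every measurable assignment $s(\mathbf a)\in\Lambda$ satisfies

$$3\left|\int s(\mathbf a)\,\mathbf a\,d\mathbf a\right|^2\le\left(1-\frac1{d^2}\right)\int s(\mathbf a)^2\,d\mathbf a.\tag{20}$$

For $j=1/2$ this is the familiar estimate behind the three-dimensional positive Grothendieck inequality [21].

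To prove it, call the vector on the left $\mathbf w$, and suppose $\mathbf w\ne0$. The variable $u=\mathbf a\cdot\mathbf w/|\mathbf w|$ is uniform on $[-1,1]$. For any $t>0$,

$$\int s^2\,d\mathbf a-2t|\mathbf w|+\frac{t^2}3=\int(s-tu)^2\,d\mathbf a\ge\frac1t\int_0^t{\rm dist}(x,\Lambda)^2dx\ge\frac{t^2}{3d^2}.\tag{21}$$

The last step is proved in Appendix C. Choosing $t=3|\mathbf w|/(1-d^{-2})$ gives Eq. (20).

**Bell's inequality.** Divide the sphere into $k$ cells with areas $\omega_l$. Choose a direction $\mathbf a_l$ in each cell, and put $\mathbf b_l=\int_{{\rm cell}\ l}\mathbf a\,d\mathbf a$. Given outcomes $s_l\in\Lambda$, let $\mathbf w=\sum_ls_l\mathbf b_l$. Apply Eq. (20) to the corresponding step function, and use the non-negativity of the variances of $\sum_i\mathbf w^{(i)}$. All LV models then obey

$$\sum_{i\ne i'}\langle\mathbf w^{(i)}\cdot\mathbf w^{(i')}\rangle-\Big|\sum_i\langle\mathbf w^{(i)}\rangle\Big|^2+\frac{1-d^{-2}}3\sum_{i,l}\omega_l\langle(s_l^{(i)})^2\rangle\ge0.\tag{22}$$

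**Quantum violation.** For setting $l$, measure $\mathbf a_l\cdot\mathbf S$. As the cells shrink, $\sum_l\mathbf b_l(\mathbf a_l\cdot\mathbf S)\to\mathbf S/3$ and $\sum_l\omega_l(\mathbf a_l\cdot\mathbf S)^2\to j(j+1)/3$. The left side of Eq. (22) tends to

$$\frac19\Big[\sum_\alpha{\rm Var}(J_\alpha)-Nj(j+1)\Big]+\frac{1-d^{-2}}9Nj(j+1).$$

This is negative exactly under Eq. (19), which proves (a). ∎

### B. A matching local model

**Response function.** Let the hidden variable be a uniform unit vector $\mathbf n$, and put $z=\sqrt3\,\mathbf n$, so that $\mathbb Ezz^T=\mathbb 1$. For direction $\mathbf a$, output the element of $\Lambda$ nearest to $(d/2)\,\mathbf a\cdot\mathbf n$. For $j=1/2$ this is Bell's hemisphere rule.

Every outcome $s$ has probability $1/d$, and $\mathbb E[\mathbf n|s]=2s\mathbf a/d$. The projector $E_s$ onto $\mathbf a\cdot\mathbf S=s$ satisfies ${\rm Tr}\,\mathbf SE_s=s\mathbf a$. Hence Eq. (14) holds componentwise, with $\rho=\mathbb 1/d$ and

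$$X_\alpha=2\sqrt3\,S_\alpha/d^2.$$

For $j=1/2$, the same is true of every POVM. Indeed, Renner and Zhang and Chitambar [22] proved that each qubit POVM admits a response function with

$$\int R(s|\mathbf n)\,(\mathbb 1+2\mathbf n\cdot\mathbf S)\,d\mathbf n=\tfrac12E_s+\tfrac14({\rm Tr}E_s)\mathbb 1.$$

Taking traces with $\mathbb 1$ and $S_\alpha$ gives Eq. (14).

Apply Lemma 2 with $r=3$, and mix with Eq. (15) as in Section III C. For any fixed $0\le\kappa<1$ and traceless $Y_\beta$, the pair data of

$$\rho=\mathbb 1/d,\qquad\Delta=-\kappa\sum_\alpha X_\alpha\otimes X_\alpha+\sum_\beta Y_\beta\otimes Y_\beta\tag{23}$$

are then local at large $N$, for these measurements. Suppose that the $Y_\beta$ are orthogonal to the $S_\alpha$. Using ${\rm Tr}S_\alpha^2=d(d^2-1)/12$ in Eq. (7), we find

$$\frac1N\sum_\alpha{\rm Var}(J_\alpha)=j(j+1)\left[1-\kappa(1-d^{-2})\right].$$

As $\kappa$ ranges over $[0,1)$, this covers exactly the values $v$ in (b).

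**Quantum realization.** With probability $1-v/[j(j+1)]$, prepare $N/2$ two-particle singlets $|\Psi\rangle$. This state has total spin zero and $\Delta=|\Psi\rangle\langle\Psi|-\mathbb 1/d^2$.

Otherwise, prepare the rotational average of the mixture (15). Take its operators to be $\sqrt L$ times an orthonormal basis of the traceless operators orthogonal to the $S_\alpha$. This state has total variance $Nj(j+1)$. (For $j=1/2$ there are no such operators, and we use the maximally mixed state.)

The overall state is $SU(2)$-invariant and has total variance $Nv$. By Schur's lemma, its $\Delta$ is proportional to $\sum_\alpha S_\alpha\otimes S_\alpha$ on the spin operators and does not couple them to their complement. On that complement it is positive for large fixed $L$. It therefore has the form (23), which proves (b). ∎

### C. Comparison with earlier witnesses

The table gives the threshold on ${\rm Var}(J_x)/N$ for $SU(2)$-invariant states.

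| $j$ | Best analytical bound in ref. [1] | Eq. (19) |
|---|---|---|
| $1/2$ | $1/4-2/\pi^2\approx0.047$ | $1/16\approx0.063$ |
| $1$ | $2/81\approx0.025$ | $2/27\approx0.074$ |
| $3/2$ | $1/36\approx0.028$ | $5/64\approx0.078$ |
| $2$ | $2/99\approx0.020$ | $2/25=0.080$ |
| $\to\infty$ | $1/36$ (half-integer), $1/72$ (integer) | $1/12$ |

For such states, the one-body distributions and the correlators $\langle s_as_b\rangle$ depend only on ${\rm Var}(J_x)$. By Result 3(b), no inequality built from them can exceed the last column at large $N$. This includes those found numerically in ref. [1].

## V. Experimental implementation

Equations (10) and (16)–(19) are witnesses. They assume calibrated collective measurements, and certify that the state would violate a Bell's inequality if the particles were addressed individually.

**Squeezed ensembles.** One estimates $\rho$ from mean populations in several bases, computes $Q(A)$ from Eq. (9), and measures one collective variance. Equation (16) needs only Stern–Gerlach measurements along three axes, and Eq. (18) along two.

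**Magnets.** For a thermal state of a rotation-invariant Hamiltonian, the zero-field susceptibility $\chi$ is proportional to ${\rm Var}(J_z)$ divided by the temperature. Equation (19) becomes

$$\chi<\chi_{\rm Curie}/(2j+1)^2,$$

where $\chi_{\rm Curie}$ is the value for free spins. The corresponding entanglement witness is $\chi<\chi_{\rm Curie}/(j+1)$ [23].

**Number of settings.** In Eq. (22), the number of settings needed depends only on $j$ and on the relative margin in Eq. (19). In Eq. (13), it does not grow with $N$ when $\rho$, $A$ and the margin are fixed and $T$ stays bounded.

## VI. Conclusions

The PSD test of ref. [1] is asymptotically complete whenever the averaged pair statistics factorize in the limit. For one squeezed observable, the optimal Bell threshold is the quantum variance of the one-particle state, just as the quantum Fisher information sets the entanglement threshold. For singlets under spin measurements, it is given by Eq. (19).

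The witnesses hold at every $N$. Their optimality is a large-$N$ statement, with constants that we have not optimized, and it concerns two-body data only. Three cases remain open:

- states with macroscopic fluctuations, for which $\|T\|$ is of order $N$;
- several squeezed directions in general, with $\kappa_1\le1\le\sum_\alpha\max(\kappa_\alpha,0)$;
- singlets with $j>1/2$ under measurements other than spin components.

## Appendix A: Proof of Lemma 2

Put $\delta=\sqrt\epsilon$ and $\eta=\epsilon/(44Z^2)$. Take the grid $\delta\mathbb Z^r\cap[-R,R]^r$, where $R\in[2Z,3Z]$ is a multiple of $\delta$. It has $q\le(7Z/\delta)^r$ points.

Given $\lambda$, draw a grid point $\zeta$ as follows. With probability $\eta$, choose it uniformly. Otherwise, round each coordinate of $z(\lambda)/(1-\eta)$ independently to a neighbouring grid value, preserving the mean. Then $\mathbb E[\zeta|\lambda]=z(\lambda)$, every grid point has probability at least $\eta/q$, and

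$$\mathbb E\zeta\zeta^T\preceq\left[\frac1{1-\eta}+\frac{\delta^2}4+\eta R^2\right]\mathbb 1\preceq\left(1+\frac\epsilon2\right)\mathbb 1.$$

The kernel $W=-(1-\epsilon)\,\zeta\cdot\zeta'$ therefore has eigenvalues in $[-(1-\epsilon/2),0]$. Lemma 1 applies once $N\ge8q^2/(\epsilon\eta)$, which follows from the stated bound. It provides $\zeta_1,\dots,\zeta_N$.

Finally, draw each $\lambda_i$ independently from the conditional distribution of $\lambda$ given $\zeta=\zeta_i$. Since $\mathbb E[\zeta|\lambda]=z(\lambda)$, the pair distribution is Eq. (6). ∎

## Appendix B: Proof of Result 2(c)

**Reducing the variance.** Set aside $M=\lfloor N^{2/3}\rfloor$ particles. Divide the others into groups of sizes $N_m=\rho_mN+o(N)$, one for each eigenvector $|m\rangle$ of $\rho$.

If $|m\rangle$ is an eigenvector of $A$, prepare its group in $|m\rangle^{\otimes N_m}$. Otherwise, let $|m'\rangle\propto(A-A_{mm})|m\rangle$ and prepare $\sum_{n\le n_0}c_n|D_n\rangle$. Here $|D_n\rangle$ is the symmetric state with $n$ particles in $|m'\rangle$ and the rest in $|m\rangle$, and the $c_n$ do not depend on $N$.

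On such states, for any one-particle $B$, the operator $(B^{\rm tot}-N_mB_{mm})/\sqrt{N_m}$ acts as a linear combination of bosonic creation and annihilation operators, up to $O(N_m^{-1/2})$. This is the Holstein–Primakoff limit at bounded excitation number. The one-particle state of the group thus tends to $|m\rangle\langle m|$, and all collective covariances per particle converge.

For $A$, the limit is ${\rm Var}_{|m\rangle}(A)\,{\rm Var}(b+b^\dagger)$, where the last variance is taken in $\sum_nc_n|n\rangle$. Truncating a squeezed vacuum makes it arbitrarily small. Since $v>Q(A)\ge0$, we can make the limit of ${\rm Var}(A^{\rm tot})/N$ smaller than $v$.

**Adding classical fluctuations.** Prepare the remaining particles in $\mathbb E_\xi(\rho+\xi\sqrt N/M)^{\otimes M}$, where $\xi$ is a bounded, traceless random Hermitian operator of mean zero. This is a state for large $N$, because $\sqrt N/M\to0$. It adds $\mathbb E({\rm Tr}\xi B)^2$ to the limit of ${\rm Var}(B^{\rm tot})/N$, and leaves the limit $\rho$ unchanged. We can therefore add any PSD form to the limit of $T$.

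In a $K$-orthonormal basis with $A_1\propto A$, add the form ${\rm diag}(\tau,L,\dots,L)$. Choose $\tau$ so that ${\rm Var}(A^{\rm tot})/N\to v$. By Eq. (7), the limiting form satisfies

$$T(A_1,A_1)=\frac{v-V(A)}{K(A,A)}>-1.$$

As $L\to\infty$, its lowest eigenvalue tends to this number and all the others tend to $+\infty$. For some finite $L$ we thus have $\sum_\alpha\max(\kappa_\alpha,0)<1$. By continuity, the hypotheses of Result 2(b) hold with fixed constants for all large $N$. ∎

## Appendix C: The rounding inequality

We prove that, for all $t\ge0$,

$$I(t)=\int_0^t{\rm dist}(x,\Lambda)^2\,dx\ge\frac{t^3}{3d^2}.$$

For $t\le d/2$, write $t=s+e$ with $s\in\Lambda$, $s\ge0$ and $|e|\le\frac12$. Direct integration gives $12\,I(t)=t-e(1-4e^2)$, for both integer and half-integer $j$. The claim becomes

$$t\,(1-4t^2/d^2)\ge e\,(1-4e^2).$$

This is clear for $e\le0$. For $e>0$, put $\tau=t/(s+\frac12)$. Then $\tau\ge2e$ and $\tau\ge2t/d$, so

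$$t(1-4t^2/d^2)\ge t(1-\tau^2)=\tau(1+\tau)(\tfrac12-e)\ge2e(1+2e)(\tfrac12-e)=e(1-4e^2).$$

For $t\ge d/2$, we have $I'(t)=(t-j)^2\ge t^2/d^2$, so the inequality extends from $t=d/2$ to all larger $t$. ∎
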